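\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Convergence to self-organized hydrodynamics for\\ self-propelled particles interacting through alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
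\maketitle

\begin{abstract}
Bostan and Carrillo formally derived the self-organized hydrodynamics from a kinetic alignment model with strong self-propulsion and friction. We prove this limit on the torus, in every dimension $d\ge3$ and for every subcritical noise. The initial data may be far from equilibrium, the two small parameters are independent, and the convergence holds at the optimal rate as long as the fluid solution is smooth. An initial layer changes the orientation, so that the initial condition of the formal derivation has to be corrected. The main step is the linear stability of the von Mises-Fisher equilibria at all wave numbers. In dimension two we obtain the same results when the noise is small or nearly critical.
\end{abstract}

\section{Introduction}

Birds, fish and bacteria form coherent groups although each individual reacts only to its neighbors. Kinetic descriptions of such groups combine self-propulsion and friction, which select a cruise speed, with alignment and noise. For a particle density $f(t,x,v)\ge0$ with mean velocity $u[f]=\int vf\,dv/\int f\,dv$, Bostan and Carrillo \cite{BC} consider
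\[
\partial_tf+v\cdot\nabla_xf+\frac1{\eps_1}\Div_v\{f(\alpha-\beta|v|^2)v\}=\frac1{\eps_2}\Div_v\{f(v-u[f])+\sigma\nabla_vf\}.
\]
We take the cruise speed $r=\sqrt{\alpha/\beta}$ as the unit of velocity, so that $\sigma$ now stands for $\sigma/r^2$. With $\eps=\eps_2$ and $\delta=\eps_1/(\alpha\eps_2)$ the equation reads
\begin{equation}\label{kin}
\eps(\partial_tf+v\cdot\nabla_xf)=\Q_\delta(f):=\Div_v\Big\{\sigma\nabla_vf+f(v-u[f])+\frac{|v|^2-1}\delta\,vf\Big\}.
\end{equation}
Throughout, $x\in\T^d$, $v\in\R^d$, $d\ge2$, and the noise is subcritical: $0<\sigma<1/d$. We also allow $\delta=0$, meaning the kinetic Vicsek equation on the sphere $\Sp$ \cite{BC13}, for which
\[
\Q_0(f)=\sigma\Delta_\omega f-\Div_\omega\{f(I_d-\omega\otimes\omega)u[f]\}.
\]

The polarized equilibria of $\Q_0$ are the von Mises-Fisher distributions $\rho M_\Omega$, with $\rho>0$ and $\Omega\in\Sp$. Here $M_\Omega$ is the probability proportional to $e^{l\Omega\cdot\omega}d\omega$, and $l$ is the unique positive root of $\int\omega\cdot\Omega\,M_\Omega=\sigma l$. This root is simple, because the left hand side is strictly concave in $l$ \cite{FL,BC}. The main theorem of \cite{BC}, obtained by a formal expansion for $\eps_1=\eps_2^2$, says that $f$ tends to $\rho M_\Omega$, where $(\rho,\Omega)$ solves the self-organized hydrodynamics (SOH)
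\begin{equation}\label{soh}
\partial_t\rho+\sigma l\Div_x(\rho\Omega)=0,\qquad
\partial_t\Omega+k_d(\Omega\cdot\nabla_x)\Omega+\frac1l(I_d-\Omega\otimes\Omega)\frac{\nabla_x\rho}\rho=0.
\end{equation}
The constant $k_d$ is recalled in \eqref{kd}. The system goes back to Degond and Motsch \cite{DM}, who introduced the generalized collision invariants. It is symmetrizable hyperbolic in $(\log\rho,\Omega)$, cf.\ \cite{DLMP}. Other formal derivations can be found in \cite{DFL,ABCD}, and formal diffusive corrections in \cite{DY}.

The closest convergence results are those of Jiang, Xiong and Zhang \cite{JXZ} and of Jiang, Luo and Zhang \cite{JLZ}. They concern velocities on the sphere, alignment with $u/|u|$, and well prepared data. In the versions cited here, solutions are sought in the class where the kinetic flux equals the flux of the limit, which makes the collision operator linear. Without such a constraint one has to know that the polarized equilibria are stable under perturbations depending on $x$, since a growing mode would amplify errors by a factor $e^{ct/\eps}$. For related models, Bouin and Frouvelle \cite{BF} prove the stability of the isotropic state, and Merino-Aceituno, Schmeiser and Winter \cite{MSW} reach slightly beyond the phase transition for a BGK operator on a small torus. We know of no earlier proof of the limit from \eqref{kin} to \eqref{soh}.

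We consider initial data satisfying
\begin{equation}\label{hyp}
f\ini=F\ini(x,v)\,\pi(dv)\ge0,\quad F\ini\in C^\infty(\T^d;L^\infty(\pi)),\quad \int\frac v{|v|}f\ini(x,dv)\ne0\ \text{ for all }x.
\end{equation}
Here $\pi$ is any rotation invariant probability with $\int(|v|^{-1}+|v|^3)\,d\pi<\infty$. For example, the regularity requirement holds for any density with $|\partial_x^jf\ini|\le C_j(1+|v|)^{-d-4}$ for all $j$. If $\delta=0$, then $\pi$ is the uniform probability on $\Sp$. The initial orientation is selected by the following known result.

\begin{pro}[Frouvelle and Liu \cite{FL}]\label{FL}
Let $g$ solve $\partial_\tau g=\Q_0(g)$, where $g(0)$ is a probability on $\Sp$ with $u[g(0)]\ne0$. Then $u[g(\tau)]$ never vanishes, and $g(\tau)$ converges in every Sobolev norm to some $M_\Omega$ as $\tau\to\infty$.
\end{pro}

We put $\rho\ini(x)=\int f\ini(x,dv)$. We denote by $\Omega\ini(x)$ the limit orientation in Proposition \ref{FL} when $g(0)$ is the image of $f\ini(x,\cdot)/\rho\ini(x)$ under $v\mapsto v/|v|$.

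To state the stability property, let $L=-D\Q_0(M_\Omega)$. Its kernel consists of the functions $(a+b\cdot\omega)M_\Omega$ with $b\perp\Omega$, and we give it the norm $(a^2+\sigma|b|^2)^{1/2}$. Let $\Pi$ be the projection on this kernel along the range of $L$. For $k\in\R^d$, the flux and viscosity matrices are the operators on $\ker L$ given by
\begin{equation}\label{AB}
\cA(k)=\Pi\,(k\cdot v),\qquad\cB(k)=\Pi\,(k\cdot v)(L+\Pi)^{-1}(1-\Pi)(k\cdot v).
\end{equation}

\begin{defi}
The noise $\sigma$ is called stable if, for every $k\ne0$,

(S1) all the eigenvalues of $L+ik\cdot\omega$ have positive real part;

(S2) $(\cB(k)\phi,\phi)>0$ for every real eigenvector $\phi$ of $\cA(k)$.
\end{defi}

\begin{pro}\label{stab}
If $d\ge3$, every $\sigma\in\,]0,1/d[$ is stable. If $d=2$, every $\sigma\in\,]0,1/2[$ close enough to $0$ or to $1/2$ is stable.
\end{pro}

The limit is singular in $v$, so we compare velocity distributions by the distance
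\[
\mathsf d(f,g)=\sup\Big\{\int\varphi\,d(f-g)\;:\;|\varphi(0)|+\operatorname{Lip}\varphi\le1\Big\},
\]
which controls the density and the momentum.

\begin{theorem}\label{main}
Let $d\ge3$ and $0<\sigma<1/d$, or let $d=2$ and $\sigma$ be stable. Assume \eqref{hyp}. Then $(\rho\ini,\Omega\ini)$ is smooth. Let $(\rho,\Omega)$ be the maximal smooth solution of \eqref{soh} with these data, defined on $[0,T^*[$, and let $0<T<T^*$.

There are $\eps_0,C>0$ such that, for all $0<\eps\le\eps_0$ and $0\le\delta\le\eps_0$, equation \eqref{kin} has a unique strong solution $f\ge0$ on $[0,T]$ with $f(0)=f\ini$, and
\begin{equation}\label{rate}
\big\|\mathsf d\big(f(t,x),\rho M_{\Omega}(t,x)\big)\big\|_{L^2(\T^d)}\le C\big(\eps+\sqrt\delta+e^{-t/(C\eps)}\big),\qquad0\le t\le T.
\end{equation}
The rate is optimal: unless $(\rho\ini,\Omega\ini)$ is constant, the supremum of the left hand side over $[T/2,T]$ is at least $(\eps+\sqrt\delta)/C$.
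\end{theorem}

Strong solutions are defined in Section \ref{limit}. In the scaling of \cite{BC} the error is of exact order $\sqrt\eps$. We have not been able to prove that the intermediate values of $\sigma$ are stable when $d=2$. For those values the theorem is conditional on (S1) and (S2).

\begin{remark}
The initial orientation stated in \cite{BC} is the direction of $\int vf\ini$. This is not correct in general. Take $f\ini$ smooth, independent of $x$ and symmetric around a unit vector $e$, with mass $2/3$ near $e/10$ and mass $1/3$ near $-e$. Then $\int vf\ini$ has direction $-e$. But $u[g(\tau)]$ starts near $e/3$, stays parallel to $e$ and never vanishes. Hence $\Omega\ini=e$.
\end{remark}

Section \ref{equi} describes $\Q_\delta$ near its equilibria, uniformly in $\delta$. Proposition \ref{stab} is proved in Section \ref{vmf}, and Section \ref{lin} turns it into an estimate with variable coefficients. Section \ref{limit} treats the initial layer and completes the proof of the theorem. Auxiliary inequalities are collected in two appendices.

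\section{The equilibria of the collision operator}\label{equi}

From now on $\delta\ge0$ is small, and constants do not depend on $\eps,\delta$. For $\delta>0$ set
\[
a_\delta=1-\delta,\qquad\Phi=\frac{(|v|^2-a_\delta)^2}{4\delta},\qquad\cL=\sigma\Delta_v-\nabla\Phi\cdot\nabla_v,
\]
and let $\mu_\delta$ be the probability proportional to $e^{-\Phi/\sigma}dv$. Under $\mu_\delta$, the variable $(|v|-1)/\sqrt\delta$ tends to a nondegenerate Gaussian, with all its moments. Let $\mu_0$ be the uniform probability on $\Sp$. We write $f=F\mu_\delta$ and use the spaces
\[
V=H^1(\mu_\delta)\subset H=L^2(\mu_\delta)\subset V',
\]
adding an index $0$ when we need to specify that $\delta=0$. In all cases
\[
(\Q_\delta(F),\varphi)=\int(u[F]F-\sigma\nabla F)\cdot\nabla\varphi\,d\mu_\delta.
\]
The nonlinear part is smooth from $H$ to $V'$, with uniform bounds when $F$ is bounded in $H$ and its mass is bounded below.

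Fix a smooth function $\chi$ which vanishes near $0$ and equals $1$ on $[1/2,\infty[$. A function on the sphere is extended by $E\varphi=\chi(|v|)\varphi(v/|v|)$. The adjoint $P$ of $E$ is a radial average. It is uniformly bounded from $V,H,V'$ to $V_0,H_0,V_0'$. Finally, let $\pi_\tau$ solve $\partial_\tau\pi_\tau=\cL^*\pi_\tau$ with $\pi_0=\pi$ (and $\pi_\tau=\mu_0$ if $\delta=0$). The next lemma is proved in Appendix \ref{A}.

\begin{lemma}\label{rad}
1. We have $\|vG\|_H\le C\|G\|_V$ and $\|G-EPG\|_H\le C\sqrt\delta\|G\|_V$.

2. If $F$ is bounded in $H$ and its mass is bounded below, then
\[
\|P(vG)-\omega PG\|_{V_0'}+\|PD\Q_\delta(F)G-D\Q_0(PF)PG\|_{V_0'}\le C\sqrt\delta\|G\|_V.
\]

3. There is $\tau_*\ge1$, independent of $\delta$, such that $\mu_\delta/2\le\pi_\tau\le2\mu_\delta$ for $\tau\ge\tau_*$.
\end{lemma}

Since $l$ is a simple root, there is $l_\delta=l+O(\sqrt\delta)$ such that the normalized function $M=M^\delta_\Omega\propto e^{l_\delta\Omega\cdot v}$ has mean velocity $u=\sigma l_\delta\Omega$. Then $\Q_\delta$ vanishes on the manifold $\mathcal E=\{\rho M^\delta_\Omega\}$. Write $\av h=\int hM\,d\mu_\delta$, and let $v_\perp$ be the projection of $v$ on $\Omega^\perp$. Differentiating $u[M_\Omega^\delta]$ in $\Omega$ gives $\av{v_\perp\otimes v_\perp}=\sigma(I_d-\Omega\otimes\Omega)$. The operator $L=L_\Omega=-D\Q_\delta(M)$ satisfies
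\begin{equation}\label{LAS}
L(Mh)=\sigma M\,ASh,\quad\text{where}\quad\av{gAh}=\av{\nabla g\cdot\nabla h},\quad Sh=h-\frac{v-u}\sigma\cdot\av{(v-u)h}.
\end{equation}

\begin{lemma}\label{res}
Let $T_\delta=\lambda+ik\cdot v+L$.

1. There is $K_0$ such that $T_\delta^{-1}:V'\to V$ is uniformly bounded for $\Re\lambda\ge-1$, $|\lambda|+|k|\ge K_0$. The same holds, for small $\delta$, on any compact set of $(\lambda,k)$ on which $T_0$ is invertible.

2. The kernel of $L$ is $\{(a+b\cdot v)M:b\perp\Omega\}$. There are a projection $\Pi$ on it with $\Pi L=0$ and a constant $\kappa>0$ such that $\Pi$ and $(\lambda+L+\Pi)^{-1}$, $\Re\lambda\ge-\kappa$, are uniformly bounded from $V'$ to $V$. In the coordinates $(a,b)$ and for $|k|=1$, the matrices \eqref{AB} differ by $O(\sqrt\delta)$ from their values at $\delta=0$.
\end{lemma}

\begin{proof}
1. The embedding $V\subset H$ is compact, so $T_\delta$ is Fredholm of index zero. Taking the real part of $(T_\delta G,G)$ and using Lemma \ref{rad}, we get
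\begin{equation}\label{gar}
\|G\|_V\le C\|T_\delta G\|_{V'}+C\|PG\|_{H_0}
\end{equation}
when $\Re\lambda$ is bounded below. If the first claim failed, there would be a sequence with $\delta\to0$, $|\lambda|+|k|\to\infty$, $\|G\|_V=1$ and $T_\delta G\to0$. Along a subsequence $PG\to G_0\ne0$ in $H_0$. Dividing by $|\lambda|+|k|$ gives $(\lambda'+ik'\cdot\omega)G_0=0$ with $(\lambda',k')\ne0$, which is impossible.

On a compact set as in the statement,
\[
\|PG\|_{H_0}\le C\|T_0PG\|_{V_0'}\le C\|T_\delta G\|_{V'}+C\sqrt\delta\|G\|_V.
\]
With \eqref{gar} this proves the second claim. It follows that $PT_\delta^{-1}-T_0^{-1}P=O(\sqrt\delta)$ there.

2. Let first $\delta=0$. The variance of $\omega\cdot\Omega$ is less than $\sigma$, by the concavity recalled in the introduction. Thus $S\ge0$, with kernel spanned by $\omega_\perp$. Testing $ASh=\lambda h$ against $\overline{Sh}$ shows that the eigenvalues are nonnegative and identifies the kernel. The kernel of the adjoint is spanned by $1$ and $A^{-1}\omega_\perp$. The pairing of the two kernels is nondegenerate, so $0$ is a semisimple eigenvalue.

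Choose $\kappa<1$ below the first positive eigenvalue of $L$ for $\delta=0$. For small $\delta$, let $\Pi$ be the Riesz projection associated with the circle $|\lambda|=\kappa$. By part 1, $P\Pi-\Pi_0P=O(\sqrt\delta)$. By Lemma \ref{rad}, $\Pi_0P$ is then injective on the range of $\Pi$. This range has therefore dimension at most $d$, and so it is the tangent space to $\mathcal E$. Hence $(\lambda+L)^{-1}(1-\Pi)$ is holomorphic inside the circle, and the other claims follow from part 1 and Cauchy's formula.
\end{proof}

Mass conservation and the symmetry around $\Omega$ give
\[
\Pi(Mh)=\big(\av h+\sigma^{-1}\av{h\Psi}\cdot v\big)M,
\]
where $\Psi$ is $v_\perp$ times an axisymmetric function. For $\delta=0$, $\Psi$ is a multiple of $A^{-1}\omega_\perp$, the generalized collision invariant of \cite{DM,BC}, and the constant in \eqref{soh} is
\begin{equation}\label{kd}
k_d=\av{(v\cdot\Omega)\,\Psi\cdot v}/\av{\Psi\cdot v}.
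\end{equation}
For $\delta>0$ this quotient is $k_d^\delta=k_d+O(\sqrt\delta)$. We find
\[
\cA(k)(a,b)=\big(\sigma l_\delta(k\cdot\Omega)a+\sigma k\cdot b,\ ak_\perp+k_d^\delta(k\cdot\Omega)b\big),
\]
so $\cA(k)$ is symmetric. The equation $\Pi(\partial_t+v\cdot\nabla_x)(\rho M^\delta_\Omega)=0$ is \eqref{soh} with $l_\delta,k_d^\delta$ in place of $l,k_d$.

For $\kappa/2\le\kappa'\le\kappa$, let $\mathcal X$ be the space of $G(\tau)$ with $e^{\kappa'\tau}G\in L^2(\R_+;V)\cap H^1(\R_+;V')$, and let $\mathcal Y=e^{-\kappa'\tau}L^2(\R_+;V')$. For $G\in\mathcal X$, $e^{\kappa'\tau}G$ is bounded in $H$.

\begin{lemma}\label{phase}
For densities in a compact subset of $]0,\infty[$, the map
\[
\mathcal T_\delta:\mathcal E\times\mathcal X\to H\times\mathcal Y,\qquad(F_\infty,G)\mapsto\big(F_\infty+G(0),\ \partial_\tau G-\Q_\delta(F_\infty+G)\big)
\]
is a diffeomorphism between neighborhoods of $\mathcal E\times\{0\}$. Their size and the bounds on the derivatives of $\mathcal T_\delta^{\pm1}$ are uniform in $\delta,\kappa'$. In particular, a solution of $\partial_\tau F=\Q_\delta(F)$ starting near $\mathcal E$ stays near $\mathcal E$ and converges exponentially to a point of $\mathcal E$, which depends smoothly on $F(0)$.
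\end{lemma}

\begin{proof}
The differential at $(F_\infty,0)$ is $(N,G)\mapsto(N+G(0),\partial_\tau G+LG)$, with $N\in\ker L$. Given $(F,Y)\in H\times\mathcal Y$, we must take $\Pi G=-\int_\tau^\infty\Pi Y$ and $N=\Pi F-\Pi G(0)$. The part $(1-\Pi)G$ solves a Cauchy problem for $L+\Pi$ with datum $(1-\Pi)F$. It is bounded in $\mathcal X$ by Lemma \ref{res} and the Laplace transform. The inverse function theorem applies.
\end{proof}

\section{The stability of the von Mises-Fisher equilibria}\label{vmf}

In this section $\delta=0$ and $n=d-1$, and the letters $\alpha,\beta$ receive a new meaning. We write
\[
z=\omega\cdot\Omega=\cos\vartheta,\quad c=\av z=\sigma l,\quad\zeta=z-c,\quad\|g\|^2=\av{g^2},\quad(g,h)_A=\av{gAh}.
\]
Sector $j$ is the space of functions whose dependence on $\omega_\perp/|\omega_\perp|$ is a spherical harmonic of degree $j$. Both $A$ and $S$ preserve the sectors. Let $z_j,q_j$ be the mean and the variance of $z$ for the probability proportional to $\sin^{2j}\!\vartheta\,M_\Omega$, and put
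\[
s_j=l/z_j,\quad s=s_0=1/\sigma,\quad\Delta=s_1-s,\quad\nu=1-sq_0,\quad\Lambda=\max(2d-\tfrac15,\,l+d).
\]
The following two lemmas are proved in Appendix \ref{B}.

\begin{lemma}\label{mom}
We have $s_j=d+2j+lz_{j+1}$, $\ 1-s_jq_j=l(z_j-z_{j+1})\in\,]0,1[$, $\ 1<s_{j+1}-s_j<2$, and
\[
l^2q_1=(\Delta-1)(s-d)\le\nu\,\frac{d+1}2,\qquad l^2q_2\le\frac{d+3}2.
\]
\end{lemma}

\begin{lemma}\label{gap}
The following bounds hold in the sense of quadratic forms.

1. $A\ge j(j+n-1)$ on sector $j$, and $A\ge n$ on functions with zero mean.

2. If $d\ge3$, then $A\ge l+(n-2)/2$ on sector $1$. Moreover $A\ge\Lambda$ on sector $2$, and on the functions of sector $1$ orthogonal to $\omega_\perp$.

3. If $d=2$, then $A\ge\sqrt3\,l/4$ on functions with zero mean.
\end{lemma}

On the real space $\cG=\{g\in H^1(\Sp):\av g=0,\ \av{g\omega_\perp}=0\}$ we define
\[
\ell_\theta(g)=(Sg,\theta)_A,\qquad D(g)=\ell_g(g).
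\]
Write $g=\gamma\zeta+w$ with $\av{w\zeta}=0$. Then $Sg=g-(1-\nu)\gamma\zeta$, $\|\zeta\|_A^2=n\sigma$ and $q_0=(1-\nu)\sigma$. Hence
\begin{equation}\label{coer}
\begin{split}
D(g)&=\Big\|g-\frac{1-\nu}2\gamma\zeta\Big\|_A^2-\frac{(1-\nu)^2}4\gamma^2n\sigma\\
&\ge n\|w\|^2+\frac n4\big[(1+\nu)^2-(1-\nu)\big]\gamma^2q_0\ge\frac{3n\nu}4\|g\|^2.
\end{split}
\end{equation}

Let $k=k_0\Omega+k_1e_1\ne0$, where $e_1\perp\Omega$ is a unit vector. Let $e\perp\Omega$ be a unit vector with either $e=e_1$ or $e\perp e_1$. Set
\[
y_1=\omega\cdot e_1,\quad y=\omega\cdot e,\quad\psi=\Psi\cdot e,\quad\eta=\psi-y,\quad\|\eta\|_A=\sqrt\sigma\,\alpha.
\]
The function $\eta$ lies in sector $1$ and is orthogonal to the affine functions. It measures the lack of momentum conservation. From $Ay=(n+lz)y$ and $\av{y\psi}=\sigma$ we get $A\psi=(n+lk_d)y$. Therefore $\ell_\psi=0$ and
\begin{equation}\label{eta}
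\ell_\eta(g)=-\ell_y(g)=-l\av{zyg},\qquad l\av{zy\eta}=-\sigma\alpha^2,\qquad k_d=z_1-\alpha^2/l.
\end{equation}

We say that a real affine function $m=m_0+k_0z+k_1y_1$ is \emph{admissible} if there is $h_1=a_1+y+g_1$, with $a_1\in\R$ and $g_1\in\cG$, such that
\begin{equation}\label{adm}
\av{mh_1}=\av{mh_1\psi}=0,\qquad D(g_1)\le\ell_\eta(g_1).
\end{equation}
Eliminating $a_1$ between the two equalities gives
\begin{equation}\label{disp}
(m_0+k_0c)\big(m_0+k_0k_d+s\av{m\psi g_1}\big)=(e\cdot e_1)\,k_1\big(\sigma k_1+k_0\av{zg_1}\big).
\end{equation}
The next criterion is invariant under $m\mapsto tm$, so it treats all values of $|k|$ at once.

\begin{lemma}\label{crit}
Assume that for every admissible $m$ there is a real smooth $\theta$ with $\av{m\theta}=0$ and $\av{my\theta}=1$ such that the quadratic forms
\[
D_1(g)=D(g)+\ell_\theta(g)\av{m\eta g},\qquad D_2(g)=D(g)+\ell_\eta(g)\av{m\theta g}
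\]
are positive on $\cG\setminus\{0\}$. Then $\sigma$ is stable.
\end{lemma}

\begin{proof}
By \eqref{LAS}, a purely imaginary eigenvalue gives a solution $h\ne0$ of $ASh+imh=0$, with $m$ real, affine and not constant. Write $h=a+b\cdot\omega+g_1+ig_2$, where $b\perp\Omega$ and $g_1,g_2\in\cG$. If $b=0$, testing against $\bar h$ gives $D(g_1)+D(g_2)=0$. Then $ma=0$ and $h=0$.

Suppose that $b\ne0$. If $b$ is parallel to $e_1$, take $e=e_1$. Otherwise choose $e\perp e_1$ with $b\cdot e\ne0$, and replace $h$ by its odd part in $y$. After multiplication by a complex number, $h=h_1+ih_2$ with $h_1=a_1+y+g_1$ and $h_2=a_2+g_2$, and
\[
ASg_1=mh_2,\qquad ASg_2=-mh_1.
\]
Test these equations against $h_1$ and $h_2$ respectively, and add. Test also the first one against $\eta$. We obtain
\begin{equation}\label{en}
D(g_1)+D(g_2)=\ell_\eta(g_1)=\av{m\eta g_2}.
\end{equation}
Testing the second equation against $1$ and $\psi$ now shows that $m$ is admissible. Testing it against $\theta$ gives
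\[
1=-\ell_\theta(g_2)-\av{m\theta g_1}.
\]
Multiply this identity by \eqref{en}:
\[
D(g_1)+D(g_2)=-\ell_\theta(g_2)\av{m\eta g_2}-\ell_\eta(g_1)\av{m\theta g_1}.
\]
Thus $D_1(g_2)+D_2(g_1)=0$ and $g_1=g_2=0$, which contradicts the previous identity. So there is no imaginary eigenvalue for $k\ne0$. By Lemma \ref{res}, the eigenvalues with nonpositive real part stay bounded, and there are none for large $|k|$. Their number is locally constant in $k\neq0$, which proves (S1).

Let now $\phi M_\Omega$ be a real eigenvector of $\cA(k)$, and let $m$ be $k\cdot\omega$ minus the eigenvalue. Reflections fixing $\Omega$ and $e_1$ commute with $\cA(k)$ and $\cB(k)$. So it suffices to treat $\phi=a_1+y$ and $\phi=1$. Let $g\in\cG$ solve $ASg=-m\phi$. If $\phi=a_1+y$, then $m$ is admissible with $g_1=0$, and $\ell_\theta(g)=-1$. Since $\cA(k)$ is symmetric, the component of $g$ in the kernel does not contribute, and
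\[
\sigma(\cB(k)\phi,\phi)=-\av{m(a_1+\psi)g}=D(g)-\av{m\eta g}=D_1(g)>0.
\]
If $\phi=1$, the same computation gives $D(g)>0$.
\end{proof}

\begin{proof} (of Proposition \ref{stab} for $d\ge3$)

\emph{Step 1: constants.} We have $\Lambda\ge5.8$ and $(d+1)/(2\Lambda)\le0.345$. Lemma \ref{mom} gives
\[
(s_1-d-2)(s_1+1)\le l^2\le(\Lambda-d)^2.
\]
For $X=\Lambda-d\ge2.8$ one has $(X-\frac53)(X+d+\frac43)>X^2$. Therefore
\begin{equation}\label{s1}
s_1\le\Lambda+\tfrac13,\qquad s_1(s_1-2)\le\Lambda(\Lambda-\tfrac43).
\end{equation}
By \eqref{eta}, $\|\eta\|_A^2=-l\av{(z-z_1)y\eta}\le l\sqrt{\sigma q_1/\Lambda}\,\|\eta\|_A$. We deduce
\begin{equation}\label{al}
\alpha^2\le\frac{l^2q_1}\Lambda\le\frac{\nu(d+1)}{2\Lambda},\qquad\frac{\alpha^2}\Lambda\le0.045.
\end{equation}
The second bound follows from the first, except when $d=3$ and $\Lambda<20/3$. In that case
\[
l^2q_1\le(\Delta-1)(\Lambda-\tfrac83-\Delta)\le\Lambda-\tfrac{14}3\le0.045\,\Lambda^2.
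\]
Finally $n+lk_d=\sigma/\av{yA^{-1}y}\ge l+(n-2)/2$, that is,
\begin{equation}\label{kdb}
l(1-k_d)\le(d+1)/2.
\end{equation}

\emph{Step 2: the test function.} Give $\cG$ the Hilbert norm $|g|=D(g)^{1/2}$. The sectors are orthogonal, and $|g|=\|g\|_A$ outside sector $0$. Let $[\varphi]\in\cG$ represent the linear form $g\mapsto\av{\varphi g}$, and let $[\varphi]_j$ be its component in sector $j$.

The function $Y=y_1y-(e\cdot e_1)\sin^2\!\vartheta/n$ belongs to sector $2$. Put $\iota=2(n-1)/n$ if $e=e_1$, and $\iota=1$ otherwise. In both cases $\iota\ge1$. Averaging around $\Omega$ gives
\[
\av{Y^2\varphi(z)}=\frac\iota{d+1}\av{y^2\sin^2\!\vartheta\,\varphi(z)}.
\]
Since $AY=(2d+2lz)Y$, we get $\|Y\|^2=\iota\sigma/s_1$ and $\|Y\|_A^2=2(s_1-2)\|Y\|^2$. Set
\[
\hat\eta=\frac\eta{|\eta|},\quad\hat Y=\frac Y{|Y|},\quad\beta=\Big(\frac\iota{2s_1(s_1-2)}\Big)^{1/2},\quad x_0=-\frac{k_0\alpha}l,\quad x_1=k_1\beta.
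\]
Then $\av{my\hat\eta}=\sqrt\sigma x_0$ and $\av{my\hat Y}=\sqrt\sigma x_1$. Normalize $m$ so that $x_0^2+x_1^2=1$, and take
\[
\theta=\hat\theta/\sqrt\sigma,\qquad\hat\theta=x_0\hat\eta+x_1\hat Y.
\]
With the scalar product of $\cG$,
\[
D_1(g)=|g|^2+(g,\hat\theta)(g,[\alpha m\hat\eta]),\qquad D_2(g)=|g|^2+(g,\hat\eta)(g,[\alpha m\hat\theta]).
\]
If $|w'-w|<2$ and $g\ne0$, then $|g|^2+(g,w)(g,w')=|g|^2+(g,w)^2+(g,w)(g,w'-w)>0$. So it is enough to prove
\begin{equation}\label{goal}
\big|[\alpha m\hat\eta]-\hat\theta\big|<2,\qquad\big|[\alpha m\hat\theta]-\hat\eta\big|<2.
\end{equation}
In the upper bounds below, $x_0,x_1$ stand for their absolute values.

\emph{Step 3: multiplication by $y_1$.} This operation maps sector $j$ into sectors $j\pm1$. We have $\|\hat\eta\|^2,\|\hat Y\|^2\le1/\Lambda$. By \eqref{s1} and \eqref{al}, $\alpha^2/\beta^2\le\nu(d+1)(\Lambda-\frac43)/\iota$. Using \eqref{coer} in sector $0$ and Lemma \ref{gap} in the others, we find
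\begin{equation}\label{y1}
\begin{aligned}
\frac{\alpha^2}{\beta^2}\big|[y_1\hat\eta]_0\big|^2&\le\frac{\alpha^2}{\beta^2}\,\frac1{n\Lambda}\,\frac4{3n\nu}\le\frac{4(d+1)}{3n^2}\le\frac43,\\
\frac{\alpha^2}{\beta^2}\max\Big(\big|[y_1\hat\eta]_2\big|^2,\big|[y_1\hat Y]_1\big|^2\Big)&\le\frac{\alpha^2}{\beta^2}\,\frac\iota{(d+1)\Lambda^2}\le\frac{\Lambda-4/3}{\Lambda^2}\le0.365^2,\\
\frac{\alpha^2}{\beta^2}\big|[y_1\hat Y]_3\big|^2&\le\frac{\alpha^2}{\beta^2}\,\frac{\|\hat Y\|^2}{3(d+1)}\le\frac{s_1}{6\Lambda}\le0.18.
\end{aligned}
\end{equation}

\emph{Step 4: the axisymmetric part of $m$.} Let $X$ be the norm of the component of $g_1$ in sector $1$. By \eqref{adm}, $|g_1|^2\le\ell_\eta(g_1)\le\sqrt\sigma\alpha X$. Thus $|g_1|\le\sqrt\sigma\alpha$ and $0\le\ell_\eta(g_1)\le\sigma\alpha^2$. Moreover the sum $g_1'$ of the other components satisfies $|g_1'|^2\le\sigma\alpha^2/4$. By \eqref{coer} and \eqref{al}, $\|g_1'\|\le0.24\sqrt\sigma$. The variance of $y_1y$ is $3\sigma/s_1-\sigma^2$ or $\sigma/s_1$, hence at most $2\sigma^2$. Therefore
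\[
|\av{zg_1}|\le0.24\sqrt{\sigma q_0},\qquad s|\av{y_1yg_1}|\le0.34\sqrt\sigma,\qquad s|\av{m\eta g_1}|\le\alpha\big|[\alpha m\hat\eta]\big|.
\]

One of the two factors on the left of \eqref{disp} is thus at most $\sqrt\sigma|k_1|+0.12\sqrt{q_0}|k_0|$ in modulus. Note that $\av{m\psi g_1}=k_0\av{zyg_1}+k_1\av{y_1yg_1}+\av{m\eta g_1}$. Choosing accordingly $z_*=c$ or $z_*=k_d+s\av{zyg_1}$, we can write
\[
m=k_0(z-z_*)+m_*+k_1y_1,\qquad|m_*|\le1.34\sqrt\sigma|k_1|+0.12\sqrt{q_0}|k_0|+\alpha\big|[\alpha m\hat\eta]\big|.
\]
By \eqref{eta}, $k_d-\alpha^2/l\le z_*\le c$. So \eqref{al} and \eqref{kdb} give $-0.39\Lambda\le l(z_*-z)\le2l$. By Lemma \ref{gap}, the symmetric operator $\Gamma g=[l(z_*-z)g]$ on sector $1$ of $\cG$ satisfies
\begin{equation}\label{Gam}
-0.39\le\Gamma\le2.
\end{equation}
Lemma \ref{mom} and \eqref{eta} give $l|z_*-z_2|\le2$. Since $A\ge2d$ on sector $2$,
\begin{equation}\label{Gam2}
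\big|[l(z_*-z)\hat Y]\big|^2\le\frac{l^2q_2+4}{(2d)^2}\le\frac7{36}\le0.445^2.
\end{equation}

It remains to bound $p=\alpha|m_*|/\Lambda$, which dominates $|[\alpha m_*\hat\eta]|$ and $|[\alpha m_*\hat Y]|$. We have
\begin{equation}\label{am}
\alpha m=x_0\,l(z_*-z)+\alpha m_*+x_1\frac\alpha\beta y_1,
\end{equation}
so that $|[\alpha m\hat\eta]|\le2x_0+p+1.22x_1$. Since $s\ge s_1-2$ and $l^2q_0\le l$,
\[
\frac{\alpha^2\sigma}{\beta^2\Lambda^2}\le\frac{2\alpha^2s_1}{\Lambda^2}\le0.31^2,\qquad\frac{l\sqrt{q_0}}\Lambda\le\frac{\sqrt l}{l+3}\le0.29.
\]
Hence $p\le0.416x_1+0.035x_0+0.045(2x_0+p+1.22x_1)$, and so
\begin{equation}\label{p}
p\le0.14x_0+0.5x_1.
\end{equation}

\emph{Step 5: conclusion.} We use \eqref{y1}--\eqref{p} sector by sector. Sectors $1,2,0$ give
\begin{align*}
\big|[\alpha m\hat\eta]-\hat\theta\big|^2&\le(1.39x_0+p)^2+1.365^2x_1^2+\tfrac43x_1^2\\
&\le2.35x_0^2+1.53x_0x_1+3.45x_1^2<4,
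\end{align*}
because $1.53^2<4\times1.65\times0.55$.

The component of $[\alpha m\hat\theta]-\hat\eta$ in sector $1$ has norm at most
\[
1+0.39x_0^2+x_0p+0.365x_1^2\le1+0.53x_0^2+0.5x_0x_1+0.365x_1^2\le1.72.
\]
Its component in sector $2$ has norm at most
\[
x_1(0.365x_0+0.445x_0+p)\le0.95x_0x_1+0.5x_1^2\le0.79.
\]
Sectors $0$ and $3$ contribute at most $\frac43x_0^2x_1^2+0.18x_1^4\le0.39$ to the squared norm. Since $1.72^2+0.79^2+0.39<4$, we have proved \eqref{goal}.
\end{proof}

In dimension two there is no sector $2$, and we need other test functions.

\begin{proof} (of Proposition \ref{stab} for $d=2$)

Here $y=y_1=\sin\vartheta$, with $|\vartheta|\le\pi$.

\emph{Nearly critical noise: $l\to0$.} Normalize $|k|=1$. We have $\nu\sigma\sim l^2/8$. From $A\eta=-l(z-k_d)y$ we get $\eta=-lyz/4+O(l^2)$ in $H^1$. By \eqref{coer} and \eqref{adm}, $\|g_1\|=O(1)$, and then $m_0=O(1)$ by \eqref{disp}.

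For $g=\gamma\zeta+w$ put $R=\|w\|_A$ and $Z=l|\gamma|/\sqrt8$. Since $w$ is orthogonal to the affine functions, $\|w\|\le(\frac12+o(1))R$. The projections of $z^2$, $my$ and $mz$ on the orthogonal complement of the affine functions have norms tending to $1/\sqrt8$. Hence
\[
D(g)=R^2+(1+\nu)\gamma l\av{z^2w}+\nu\sigma\gamma^2\ge(\tfrac34-o(1))(R^2+Z^2).
\]
Let $\theta$ be the multiple of the projection of $my$ with $\av{my\theta}=1$. Then $\|\theta\|\to\sqrt8$ and $\|\theta\|_A\to2\sqrt8$. Moreover
\[
\|\eta\|_A\sim\frac l{2\sqrt8},\qquad|\av{m\eta\zeta}|\le\frac{l+o(l)}{32},\qquad|\av{m\theta\zeta}|\le1+o(1).
\]
It follows that $|D_i(g)-D(g)|\le RZ/2+o(R^2+Z^2)$ for $i=1,2$, and Lemma \ref{crit} applies.

\emph{Small noise: $l\to\infty$.} The joint moments of $X=\sqrt l\,y$ and $X'=l(1-z)$ tend to those of $N$ and $N^2/2$, where $N$ is a standard Gaussian. Normalize $m$ so that its coefficients in the basis $1,X,X'$ form a unit vector. By compactness, the Gram matrix of $m$ and $mX$ is uniformly invertible. We may thus take $\theta=\sqrt l\,m(p_0+p_1X)$ with $p_0,p_1$ bounded. Then $\|\theta\|_A=O(l)$ and $\|m\theta\|=O(\sqrt l)$.

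Let $I_0=I_0(l)$ be the modified Bessel function. Integrating the equation for $\psi$ gives
\[
\psi'(\vartheta)=c\,\frac{1-e^{-lz}/I_0}{1-I_0^{-2}}.
\]
So $\eta'=O(\vartheta^2+1/l)$ for $|\vartheta|\le\pi/2$. Elsewhere $\eta'=O(\sqrt l)$, on a set of exponentially small probability. Hence $\|\eta\|_A=O(1/l)$ and $\|m\eta\|=O(l^{-3/2})$. By Lemma \ref{gap} and the first line of \eqref{coer}, $l\|g\|^2+\|Sg\|_A^2\le CD(g)$. Therefore $D_i\ge(1-C/l)D$.
\end{proof}

\section{The linearized equation}\label{lin}

Assume from now on that $\sigma$ is stable. Let $\Omega(t,x)$ be smooth on $[0,T]\times\T^d$; constants may depend on finitely many of its derivatives. Consider
\begin{equation}\label{leq}
\eps(\partial_t+v\cdot\nabla_x)R+L_{\Omega(t,x)}R=Z,\qquad R(0)=0.
\end{equation}
The elementary energy estimate is
\begin{equation}\label{crude}
\eps\frac d{dt}\|R\|_{L^2_xH}^2+\sigma\|R\|_{L^2_xV}^2\le C\|R\|_{L^2_xH}^2+C\|Z\|_{L^2_xV'}^2.
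\end{equation}
To improve on it we separate low and high frequencies, as is customary for viscous limits \cite{MZ}. At low frequencies we use a compensating matrix in the spirit of \cite{SK,MP}.

\begin{pro}\label{linest}
There is $C$ such that, for $\gamma\ge C$, $\eps,\delta\le1/C$ and $T'\le T$,
\[
\|R\|_V\le C(\gamma^{-1/2}+\eps)\,\eps^{-1}\|Z\|_{V'},
\]
where both sides are norms in $L^2([0,T']\times\T^d;e^{-2\gamma t}dt\,dx)$.
\end{pro}

\begin{proof}
Let $k_*>0$ be a small number, chosen in Step 3. Let $\chi_*\in C_c^\infty(\{|k|<k_*\})$ equal $1$ near $0$. Put $R^\flat=\chi_*(\eps D_x)R$ and $R^\sharp=R-R^\flat$. We write $\cO$ for any term bounded by $C(k_*)(\|Z\|_{V'}+\eps\|R\|_V)$. The constants multiplying $k_*$ below do not depend on $k_*$.

The commutator of a multiplier $\chi_1(\eps D_x)$, $\chi_1\in C_c^\infty$, with a Lipschitz operator valued function of $x$ is $O(\eps)$ in $L^2$. So $R^\flat$ and $R^\sharp$ solve \eqref{leq} with sources $\cO$. For $R^\flat$, this is also true of $\eps\nabla_x$ applied to the source. Next, let $W$ be a linear combination of the $(\eps\partial_x)^jR^\flat$ with smooth operator coefficients. Commuting with a multiplier which equals $ik$ for $|k|\le k_*$ and is bounded by $2k_*$, we get
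\begin{equation}\label{loc}
\|\eps\nabla_xW\|\le2k_*\|W\|+C(k_*)\,\eps\|R\|.
\end{equation}

\emph{Step 1: high frequencies.} By (S1) and Lemma \ref{res}, $T_\delta^{-1}$ is uniformly bounded for $\Re\lambda\ge0$ and $k\in\operatorname{supp}(1-\chi_*)$. Take a partition of unity $\sum\varphi_j(t,x)^2=1$ such that $\|L_\Omega-L_{\Omega_j}\|_{V\to V'}\le\varsigma$ on the support of $\varphi_j$, with $\Omega_j$ constant. Apply the Fourier-Laplace transform to the equation for $(1-\chi_*(\eps D_x))\varphi_jR$, with $L_\Omega$ frozen at $\Omega_j$. This gives
\[
\|\varphi_jR^\sharp\|_V\le C(k_*)\,\varsigma\,\|\varphi_jR^\sharp\|_V+\cO.
\]
For small $\varsigma$ we conclude that $\|R^\sharp\|_V=\cO$.

\emph{Step 2: the microscopic part.} Identify $(a+b\cdot v)M$ with $(a,\sqrt\sigma b)\in\R^{1+d}$. Extend $\cA(k)$ by $0$ and $\cB(k)$ by $|k|^2$ on the remaining direction $(0,\Omega)$. Put
\[
U=\Pi R^\flat,\qquad R_1=(1-\Pi)R^\flat,\qquad R_2=R_1+\eps\sum_jC_j\partial_jU,
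\]
where $C_j=(L+\Pi)^{-1}(1-\Pi)v_j$, extended by $0$. Derivatives falling on coefficients produce terms $\cO$. Therefore
\begin{align}
\eps\partial_tU&=-\eps\Pi\,v\cdot\nabla_xR^\flat+\cO\nonumber\\
&=-\eps\cA(\nabla_x)U+\eps^2\cB(\nabla_x)U-\eps\Div_x\Pi(vR_2)+\cO,\label{U}\\
\eps\partial_tR_2+(L+\Pi)R_2&=-\eps(1-\Pi)v\cdot\nabla_xR_1+\eps^2\sum_jC_j\partial_j\partial_tU+\cO.\nonumber
\end{align}
By the first line and \eqref{loc}, the last right hand side is bounded in $V'$ by $Ck_*(\|R_2\|_V+\eps\|\nabla_xU\|)+\cO$. We now freeze $L+\Pi$ as in Step 1, using only the Laplace transform and part 2 of Lemma \ref{res}. For small $k_*$ this gives
\begin{equation}\label{R2}
\|R_2\|_V\le Ck_*\eps\|\nabla_xU\|+\cO.
\end{equation}

\emph{Step 3: the macroscopic part.} Write $\Re$ for the Hermitian part of a matrix. Fix $\Omega$ and $|k|=1$, and let $\delta=0$. As $K$ runs over the Hermitian matrices, $\Re(iK\cA)$ runs over all Hermitian matrices whose diagonal blocks vanish in the eigenspace decomposition of $\cA$. By (S2), some $K$ satisfies $\Re(\cB+iK\cA)>0$. This condition is open, and convex in $K$. A partition of unity therefore gives a smooth Hermitian symbol $K(\Omega,k)$, homogeneous of degree one in $k$, with
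\[
\Re(\cB+iK\cA)\ge|k|^2/C.
\]
The inequality persists for small $\delta$.

Let $\Sigma=1+\eps K(\Omega,D_x)$, with a symmetric quantization. By \eqref{loc},
\[
(\Sigma U,U)\ge\tfrac12\|U\|_{L^2_x}^2-C(k_*)\eps^2\|R\|_{L^2_xH}^2.
\]
Test \eqref{U} against $\eps^{-1}\Sigma U$. Use the symmetry of $\cA$, G\aa rding's inequality for the terms of order two, and \eqref{loc} for the term of order three. At each time we get
\[
\frac d{dt}(\Sigma U,U)+\frac\eps C\|\nabla_xU\|^2\le\frac C\eps\|R_2\|_V^2+\eps^{-2}\cO^2.
\]
Integrate against $e^{-2\gamma t}dt$. For small $k_*$, the term with $R_2$ is absorbed by means of \eqref{R2}. The defect of positivity of $\Sigma$, including that at time $T'$, is controlled by \eqref{crude}. We obtain $\gamma\|U\|^2\le\eps^{-2}\cO^2$.

Altogether,
\[
\|R\|_V\le C\|U\|+\cO\le C(\gamma^{-1/2}+\eps)\big(\eps^{-1}\|Z\|_{V'}+\|R\|_V\big),
\]
and the last term can be absorbed.
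\end{proof}

Let $H^p_\eps$ be the Sobolev space in $x$ built on the derivatives $\eps\partial_x$. Since $[\eps\partial_x,L_\Omega]=O(\eps)$, both \eqref{crude} and Proposition \ref{linest} hold with $H^p_\eps$ in place of $L^2_x$.

\section{The limit model}\label{limit}

The datum $f\ini$ need not be of the form $F\mu_\delta$ with $F$ bounded in $H$. For bounded values of $\tau=t/\eps$ we therefore use $\pi_\tau$ as the reference measure. If $f=F\pi_\tau$ solves
\[
\partial_\tau f+\eps v\cdot\nabla_xf=\cL^*f-\Div_v(X\pi_\tau)+Y\pi_\tau,
\]
then the relative entropy identity (cf.\ \cite{MMP}) reads
\begin{equation}\label{gre}
\frac12\frac d{d\tau}\|F\|^2+\sigma\|\nabla_vF\|^2=(X,\nabla_vF)+(Y,F)\qquad\text{in }H^p_xL^2(\pi_\tau).
\end{equation}
For singular $\pi$, the resulting estimates follow by regularizing the data in $v$.

For \eqref{kin} we have $X=u[f]F$. For $p>d/2$ this is locally Lipschitz in $F$, as long as the density is bounded below. We call $f$ a \emph{strong solution} if $F$ is bounded in such a space and the density is bounded below. By \eqref{gre} and a fixed point argument, strong solutions exist locally, are unique, and continue as long as these two bounds hold. They are nonnegative, since they solve a linear Fokker-Planck equation with bounded $u$.

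Let $\tilde f(\tau,x)$ solve $\partial_\tau\tilde f=\Q_\delta(\tilde f)$ with $\tilde f(0)=f\ini$. Its second moment per unit mass, $J$, satisfies
\[
J'\le2\sigma d+2J+2J(a_\delta-J)/\delta.
\]
So $J$ and $u[\tilde f]$ are uniformly bounded, and $\tilde f$ is global. The same inequality bounds the second moment of $\pi_\tau$.

\begin{lemma}\label{first}
Fix $\tau_0\ge\tau_*$ and $p>d/2$. For small $\eps$, the solution $f$ exists for $\tau\le\tau_0$. For $\tau_*\le\tau\le\tau_0$ we have $\tilde f/\mu_\delta=O(1)$ and $(f-\tilde f)/\mu_\delta=O(\eps)$ in $H^p_xH$.
\end{lemma}

\begin{proof}
Use \eqref{gre} at fixed $x$, without transport. By induction, all the $x$-derivatives of $\tilde f/\pi_\tau$ are bounded in $L^2(\pi_\tau)$. Let $\varpi\ge1$ be a smooth, radially nondecreasing weight, constant for $|v|\le2$ and equal to $|v|^2$ for large $v$. Since $\cL\varpi\le C\varpi$ and $|\nabla\varpi|\le C\varpi$, the same bounds hold in $L^2(\varpi\pi_\tau)$. Thus $\tilde f$ solves \eqref{kin} up to a source $Y=O(\eps)$ in $H^p_xL^2(\pi_\tau)$. We conclude by \eqref{gre}, Gronwall's lemma and part 3 of Lemma \ref{rad}.
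\end{proof}

\begin{lemma}\label{layer}
The function $\Omega\ini$ is smooth. Given $\varsigma>0$, there is $\tau_0\ge\tau_*$ such that, for small $\delta$ and all $x$, $\tilde f(\tau_0,x)/\mu_\delta$ is within $\varsigma$ of $\mathcal E$ in $H$. As $\tau\to\infty$, $\tilde f/\mu_\delta$ tends to $\rho\ini M^\delta_{\tilde\Omega}$, where $|\tilde\Omega-\Omega\ini|\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\rho\ini=1$. Let $g(\tau,x)$ be the solution on the sphere which defines $\Omega\ini$. By Proposition \ref{FL}, Lemma \ref{phase} and the compactness of $\T^d$, we can choose $\tau_0\ge\tau_*+1$ so that $g$ is as close as we wish to the equilibria for $\tau\ge\tau_0-1$ and all $x$. Lemma \ref{phase} then shows that $\Omega\ini$ is smooth. It remains to treat $\delta>0$.

\emph{Step 1: concentration.} Let $\xi=|v|^2$ and
\[
\cW=(\xi-a_\delta)^2(\xi+\sigma\delta)^{-1/2},\qquad\theta=\xi/(\xi+\sigma\delta).
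\]
For bounded $u$, a direct computation gives
\[
(\cL+u\cdot\nabla)\cW\le\frac{(1-\theta)(3\theta-d)-a_\delta\theta}\delta\,\cW+C\Big(1+\frac{\cW}{\sqrt\delta}\Big)\le-\frac{\cW}{5\delta}+C.
\]
Hence $w=\sqrt\delta+\cW/\sqrt\delta$ satisfies $\int w\tilde f\le C(\sqrt\delta+\delta^{-1/2}e^{-\tau/(5\delta)})$. Up to a constant, $w$ dominates $||v|-1|$, and it dominates $(|v|^2+\delta)^{-1}$ for $|v|\le1/2$.

\emph{Step 2: comparison up to $\tau_0$.} Put $u=u[\tilde f]$ and $u^0=u[g]$. Let $\varphi$ solve the backward equation $\partial_\tau\varphi+\sigma\Delta_\omega\varphi+u^0\cdot\nabla_\omega\varphi=0$ with smooth final value. The function $\varphi_\delta=\chi(|v|/\sqrt\delta)\varphi(\tau,v/|v|)$ satisfies
\[
|(\partial_\tau+\cL+u\cdot\nabla)\varphi_\delta|\le C(w+|u-u^0|).
\]
Since $\int|v|^{-1}f\ini\le C$, it follows that
\[
\Big|\int\varphi_\delta\tilde f-\int\varphi g\Big|(\tau)\le C\sqrt\delta+C\int_0^\tau|u-u^0|,\qquad\tau\le\tau_0.
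\]
Take the final value $\varphi=\omega$, for which $|v-\varphi_\delta|\le Cw$, and apply Gronwall's lemma. We get $\int_0^{\tau_0}|u-u^0|\le C\sqrt\delta$. Put $F=\tilde f/\mu_\delta$. On $[\tau_0-1,\tau_0]$ we then have $|u-u^0|\le C\sqrt\delta$, and $PF-g=O(\sqrt\delta)$ in a Sobolev space of negative order.

On that interval $F$ is bounded in $L^\infty H\cap L^2V$. Since $\Q_\delta(F)=D\Q_\delta(F)F$, Lemma \ref{rad} shows that $PF-g$ solves the linear equation on the sphere with drift $u^0$, with a source $O(\sqrt\delta)$ in $L^2V_0'$. By parabolic smoothing,
\[
\|PF-g\|_{H_0}\le C\sqrt\delta\qquad\text{on }[\tau_0-\tfrac12,\tau_0].
\]
At some time of this interval $\|F\|_V\le C$, so $F$ is close to $\mathcal E$ by Lemma \ref{rad}. It stays close by Lemma \ref{phase}.

\emph{Step 3: comparison after $\tau_0$.} Write $(F(\tau_0),0)=\mathcal T_\delta(M^\delta_{\tilde\Omega},G)$. Apply part 2 of Lemma \ref{rad} along the segment from $M^\delta_{\tilde\Omega}$ to $M^\delta_{\tilde\Omega}+G$. This gives
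\[
\mathcal T_0(M_{\tilde\Omega},PG)=(g(\tau_0),0)+O(\sqrt\delta).
\]
Since $\mathcal T_0^{-1}$ is Lipschitz, $|\tilde\Omega-\Omega\ini|\le C\sqrt\delta$.
\end{proof}

We finish with a truncated Hilbert expansion, following Caflisch \cite{Ca}, to which we add layer terms.

\begin{proof} (of Theorem \ref{main})

Move the origin of time to $\eps\tau_0$, and write $f=F\mu_\delta$ again. By Lemmas \ref{first} and \ref{layer}, $F(0,x)$ lies in the neighborhood given by Lemma \ref{phase}. It is bounded in any given space $H^p_xH$ once $\eps$ is small. Only finitely many $p$ will be needed.

\emph{Step 1: the approximate solution.} We construct
\[
F^{\rm app}=\sum_{j=0}^N\eps^j\big(F_j(t,x)+G_j(t/\eps,x)\big).
\]
Define $(F_0(0),G_0)=\mathcal T_\delta^{-1}(F(0),0)$. Let $F_0=\rho_0M^\delta_{\Omega_0}$, where $(\rho_0,\Omega_0)$ solves \eqref{soh} with the coefficients $l_\delta,k_d^\delta$. The data and the coefficients are within $O(\eps+\sqrt\delta)$ of those of $(\rho,\Omega)$, and the data are bounded in high Sobolev norms. For symmetric hyperbolic systems, the solution depends continuously on the data and the coefficients, and higher regularity is propagated \cite{Ka}. So $(\rho_0,\Omega_0)$ exists on $[0,T]$ with uniform bounds. The $L^2$ energy estimate gives
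\begin{equation}\label{macro}
\|(\rho_0,\Omega_0)-(\rho,\Omega)\|_{L^\infty_tL^2_x}\le C(\eps+\sqrt\delta).
\end{equation}

Expanding $\Q_\delta$ around $F_0$ leads to the equations
\[
LF_j=-(\partial_t+v\cdot\nabla_x)F_{j-1}+\mathcal N_j(F_0,\dots,F_{j-1}),\qquad\mathcal N_1=0.
\]
The $j$-th equation determines $(1-\Pi)F_j$. The solvability condition of the next one is a symmetric hyperbolic system for $\Pi F_j$, with principal part $\partial_t+\cA(\nabla_x)$. This system is linear. For $j\ge2$ this is clear. For $j=1$ it holds because $\Pi D^2\Q_\delta(F_0)$ vanishes on $\ker L\times\ker L$, as one sees by differentiating $\Q_\delta=0$ twice along $\mathcal E$.

With $F^{\rm out}=\sum\eps^jF_j$, the layer $G=\sum\eps^jG_j$ should satisfy
\[
\partial_\tau G+\eps v\cdot\nabla_xG=\Q_\delta(F^{\rm out}(\eps\tau)+G)-\Q_\delta(F^{\rm out}(\eps\tau)).
\]
At order $j\ge1$, this equation and the condition $F_j(0)+G_j(0)=0$ read
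\[
D\mathcal T_\delta(F_0(0),G_0)\,(\Pi F_j(0),G_j)=(-(1-\Pi)F_j(0),\,Y_j).
\]
The term $Y_j$ is already known, and it decays like $G_0,\dots,G_{j-1}$ up to powers of $\tau$. Lemma \ref{phase} thus determines $\Pi F_j(0)$ and $G_j$, if we start with $\kappa'=\kappa$ and lower $\kappa'$ by $\kappa/(2N)$ at each step.

All the terms and their $x$-derivatives are uniformly bounded. We have $F^{\rm app}(0)=F(0)$. By Taylor's formula, $F^{\rm app}$ solves \eqref{kin} up to a residual $Z_0=O(\eps^{N+1})$ in $L^2_tH^p_xV'$.

\emph{Step 2: the remainder.} Fix an integer $p>d/2$. The difference $R=F-F^{\rm app}$ solves \eqref{leq} with $\Omega_0$ in place of $\Omega$. As long as $\|R\|_{H^p_\eps H}\le\eps^{1+d/2}$, the Sobolev and product inequalities give
\[
\|Z\|_{H^p_\eps V'}\le C(\eps+e^{-\kappa t/\eps})\|R\|_{H^p_\eps H}+\|Z_0\|_{H^p_\eps V'}.
\]
The constant $C$ does not depend on $N$, provided that $\eps$ is small in terms of $N$.

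Up to the time $t_1=\kappa^{-1}\eps\log(1/\eps)$, estimate \eqref{crude} gives $\|R\|_{H^p_\eps H}=O(\eps^{N-C_0})$, with $C_0$ independent of $N$. After $t_1$ we have $e^{-\kappa t/\eps}\le\eps$. So Proposition \ref{linest}, with $\gamma$ large and fixed, absorbs the term $C\eps\|R\|$ and gives $\|R\|_{L^2_tH^p_\eps V}=O(\eps^{N-C_0-1})$. Integrating \eqref{crude}, we get
\[
\sup_t\|R\|_{H^p_\eps H}=O(\eps^{N-C_0-2}).
\]
For $N>C_0+3+d/2$ this improves the assumed bound. Hence the solution exists up to time $T$, and
\begin{equation}\label{strong}
\sup_x\|F-F_0\|_H\le C(\eps+e^{-\kappa t/\eps}).
\end{equation}
Since $\mathsf d(M^\delta_\Omega\mu_\delta,M_\Omega)\le C\sqrt\delta$, estimates \eqref{macro} and \eqref{strong} imply \eqref{rate} after the time $\eps\tau_0$. Before that time, \eqref{rate} only requires a bound on the mass and the first moment, which the proof of Lemma \ref{first} provides.

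\emph{Step 3: optimality.} Let $\mathsf E$ be the supremum in the statement. By \eqref{strong}, $\int||v|-1|\,f\ge\sqrt\delta/C$ for $t\ge T/2$. So $\mathsf E\ge\sqrt\delta/C$.

Suppose that $(\partial_t+\omega\cdot\nabla_x)(\log\rho+l\Omega\cdot\omega)$ vanishes on $[T/2,T]$. Its even part in $\omega$ shows that the symmetric gradient of $\Omega$ is a scalar matrix. By Fourier series, $\Omega$ is then independent of $x$. The odd part shows that $\rho$ is also independent of $x$. By backward uniqueness the data are constant.

For nonconstant data there is therefore a smooth $\varphi(t,x,\omega)$, supported in $T/2<t<T$, with $\int\varphi\,(\partial_t+\omega\cdot\nabla_x)(\rho M_\Omega)=1$. Test \eqref{kin} against $E\varphi$. By \eqref{rate}, the left hand side is $\eps(1+o(1))$. The right hand side is
\[
\int(\sigma\Delta_v+u[f]\cdot\nabla_v)E\varphi\;f+O(\delta),
\]
because $\nabla\Phi\cdot\nabla E\varphi$ is exponentially small in $H$. The integral vanishes for $f=\rho M_\Omega$, so it is $O(\mathsf E)$. Thus $\eps\le C(\mathsf E+\delta)\le C'\mathsf E$.
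\end{proof}

\appendix

\section{Radial estimates}\label{A}

Both appendices use Barta's classical principle: if a symmetric second order elliptic operator $\mathcal H$ satisfies $\mathcal H\varphi\ge W\varphi$ for some $\varphi>0$, then $\mathcal H\ge W$ on test functions.

\begin{proof} (of Lemma \ref{rad})

1. Integration by parts gives
\[
\int(|\nabla\Phi|^2/\sigma-\Delta\Phi)G^2d\mu_\delta=2\int G\,\nabla\Phi\cdot\nabla G\,d\mu_\delta.
\]
We have $\Delta\Phi\le(d+2)|v|^2/\delta$ and $|v|^2\le2+\delta^2|\nabla\Phi|^2$. So $\|G\nabla\Phi\|_H\le C\delta^{-1/2}\|G\|_V$, which gives the first inequality.

On functions of $\xi=|v|^2$ we have $\cL=4\sigma\xi\partial_\xi^2+B\partial_\xi$, with $B=2\sigma d+2\xi(a_\delta-\xi)/\delta$. The derivative of a radial eigenfunction is an eigenfunction of $w\mapsto(4\sigma\xi w'+Bw)'$, which is symmetric in $L^2(\xi\mu_\delta)$. We apply Barta's principle to this operator, as in \cite{CW}. For $w=(a_\delta\xi+3\sigma\delta)^{-3/2}$ and $\theta=a_\delta\xi/(a_\delta\xi+3\sigma\delta)$,
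\[
\frac{(4\sigma\xi w'+Bw)'}w\le\frac{a_\delta}\delta\big[(1-\theta)(5\theta-d-2)+2-3\theta\big]\le-\frac{a_\delta}{5\delta}.
\]
So the spectral gap of $\cL$ on radial functions is at least $1/(10\delta)$. Apply the corresponding Poincar\'e inequality on each ray. Since $1-\chi$ is exponentially small in $H$, the second inequality follows.

2. Test against $E\varphi$ and use polar coordinates, with $\varrho=|v|$. Each error term contains one of the factors $\chi(\varrho^{\pm1}-1)$, $\chi'$, $1-\chi$ or $\varrho-\chi$. All of them are $O(\sqrt\delta)$ in $H$. The claim follows from the Cauchy-Schwarz inequality in $\varrho$.

3. We use an ultracontractivity argument, cf.\ \cite{DS}. Let $\varphi=e^{\Phi/(2\sigma)}$. Then $\varphi^{-1}\cL\varphi=\sigma\Delta-W$ as operators, where $W=|\nabla\Phi|^2/(4\sigma)-\Delta\Phi/2\ge-C/\delta$. Comparison with the heat kernel gives
\[
|e^{\cL}G|\le e^{C/\delta}\varphi\,\|G\|_H.
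\]
For $|v|\ge2$ we have $W\ge(\log\varphi)^{3/2}$. By Jensen's inequality, $y(\tau)=e^{\tau\cL}\varphi(v)$ satisfies $y'\le-y(\log y)^{3/2}+e^{C/\delta}$. Hence $y(1)\le e^{C/\delta}$ for every $v$.

So $e^{2\cL}$ has norm at most $e^{C/\delta}$ from $L^2(\mu_\delta)$ to $L^\infty$, and by duality from measures to $L^2(\mu_\delta)$. Since $\pi$ is rotation invariant, the radial gap yields
\[
\|\pi_\tau/\mu_\delta-1\|_\infty\le e^{C/\delta-(\tau-4)/(10\delta)},\qquad\tau\ge4.
\]
This is at most $1/2$ after a time independent of $\delta$.
\end{proof}

\section{Moments and spectral gaps on spheres}\label{B}

\begin{proof} (of Lemma \ref{mom})

The index $j$ amounts to replacing $d$ by $d+2j$, and $q_j=dz_j/dl$. Integration by parts shows that $\sin^2\vartheta$ has mean $(n+2j)/s_j$ for the $j$-th probability. Therefore
\[
q_j=1-(n+2j)/s_j-z_j^2.
\]
Differentiating that mean in $l$ gives $s_j=d+2j+lz_{j+1}$. It follows that $1-s_jq_j=l(z_j-z_{j+1})$ and $s_{j+1}q_{j+1}=s_{j+1}-s_j-1$. Since $q_j>0$, the first assertions follow.

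We also have $l^2=s_1(s-d)$ and $\nu=\Delta(s-d)/s$. Thus $l^2q_1=(\Delta-1)(s-d)=\nu\Theta$, where $\Theta=s(1-1/\Delta)$. From $ls'=\Delta(s-d)$ and $ls_1'=s_1(2-\Delta)$ we compute
\[
l\,\Theta'=(\Delta-1)(\Theta-d)+\frac s\Delta(d+1-2\Theta).
\]
The right hand side is negative when $\Theta=(d+1)/2$, and $\Theta\to d/2$ as $l\to0$. Hence $\Theta<(d+1)/2$. The bound on $q_2$ is the same result in dimension $d+2$.
\end{proof}

\begin{proof} (of Lemma \ref{gap})

On sector $i$, $A$ acts on the profile in $\vartheta\in\,]0,\pi[$ as
\[
A_i=-\partial_\vartheta^2-(n-1)\cot\vartheta\,\partial_\vartheta+l\sin\vartheta\,\partial_\vartheta+\frac{i(i+n-2)}{\sin^2\vartheta}.
\]
For $i\ge1$, compactly supported profiles are dense in the form domain. For $\varphi=\sin^j\!\vartheta\,e^{-tz}$, with $j,t$ real,
\[
\frac{A_i\varphi}\varphi=j(j+n-1)+\frac{i(i+n-2)-j(j+n-2)}{\sin^2\vartheta}+\big(jl-(n+2j)t\big)z+t(l-t)\sin^2\vartheta.
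\]
The choice $j=i$, $t=il/(n+2i)$ gives $A_i\ge i(i+n-1)$. Since $\partial_\vartheta A_0=(A_1+lz)\partial_\vartheta$, the gap of $A_0$ is at least the bottom of $A_1+lz$. The choice $j=1$, $t=2l/(n+2)$ shows that this is at least $n$. This proves part 1.

For $n=1$, take $j=1/2$, with $t=l/4$ for $A_1$ and $t=3l/4$ for $A_1+lz$. Both operators are bounded below by $\frac14\sin^{-2}\vartheta+\frac3{16}l^2\sin^2\vartheta\ge\sqrt3\,l/4$. This proves part 3.

Let $n\ge2$. For $\varphi=\tan(\vartheta/2)$ we have $A_1\varphi/\varphi=l+(n-2)/(1+z)$, so $A_1\ge l+(n-2)/2$. Then $A_2\ge A_1+d\ge l+d$, and also $A_2\ge2d$. Moreover $s-1=\|y\|_A^2/\|y\|^2\ge l$.

It remains to bound the Rayleigh quotient $\mathcal R$ of $A_1$ at a profile $w$ orthogonal to $\sin\vartheta$. The function $w(\vartheta)\sin\vartheta'-w(\vartheta')\sin\vartheta$ vanishes on the diagonal. Its Rayleigh quotient for $A_1\otimes1+1\otimes A_1$ is $\mathcal R+s-1$. Apply Barta's principle on $\{\vartheta<\vartheta'\}$ with the function
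\[
(z-z')\,\varphi(\vartheta)\varphi(\vartheta'),\qquad\varphi=\sin^j\!\vartheta\,e^{-tz},\qquad t=\frac{(j+1)l}{n+2j+2}.
\]
The terms linear in $z,z'$ cancel. What remains is $n+2j(j+n)+W(\vartheta)+W(\vartheta')$, where
\[
W=t(l-t)\sin^2\vartheta+(1-j)(n-1+j)\sin^{-2}\vartheta.
\]
For the probability proportional to $\sin^2\!\vartheta\,M_\Omega$, the means of $\sin^2\vartheta$ and $\sin^{-2}\vartheta$ are $(n+2)(s-d)/l^2$ and $s/n$. Hence
\[
\mathcal R+s-1\ge n+2j(j+n)+\inf W+\frac{t(l-t)}{l^2}(n+2)(s-d)+(1-j)(n-1+j)\frac sn.
\]

Take $j=1/2$. Then $t(l-t)=\frac{3(2n+3)}{4(n+3)^2}l^2$, and for $n\ge2$ the last three terms are at least $0.79\,l$, $0.84(s-d)$ and $3s/8$. Using $s\ge l+1$, we get
\[
\mathcal R\ge1.16d-0.5+0.79l+0.215s\ge l+d.
\]
Take next $j=1$. Then
\[
\mathcal R\ge2d+\Big(\frac{2(n+2)^2}{(n+4)^2}-1\Big)(s-d).
\]
For $n\ge3$ this is at least $2d$. For $n=2$ we have $s-3=l^2/s_1\le l^2/5$, so $\mathcal R\ge6-l^2/45\ge5.8$ if $l\le3$. If $l\ge3$, then $\mathcal R\ge l+3\ge6$. In all cases $\mathcal R\ge\Lambda$.
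\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCD} P. Aceves-S\'anchez, M. Bostan, J. A. Carrillo, P. Degond, Hydrodynamic limits for kinetic flocking models of Cucker-Smale type, Math. Biosci. Eng. 16 (2019).
\bibitem{BC13} M. Bostan, J. A. Carrillo, Asymptotic fixed-speed reduced dynamics for kinetic equations in swarming, Math. Models Methods Appl. Sci. 23 (2013).
\bibitem{BC} M. Bostan, J. A. Carrillo, Reduced fluid models for self-propelled particles interacting through alignment, Math. Models Methods Appl. Sci. 27 (2017), 1255--1299; arXiv:1701.03560.
\bibitem{BF} \'E. Bouin, A. Frouvelle, Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles, arXiv:2604.05927.
\bibitem{Ca} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CW} M.-F. Chen, F.-Y. Wang, Estimation of spectral gap for elliptic operators, Trans. Amer. Math. Soc. 349 (1997).
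\bibitem{DS} E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, J. Funct. Anal. 59 (1984).
\bibitem{DFL} P. Degond, A. Frouvelle, J.-G. Liu, Macroscopic limits and phase transition in a system of self-propelled particles, J. Nonlinear Sci. 23 (2013).
\bibitem{DLMP} P. Degond, J.-G. Liu, S. Motsch, V. Panferov, Hydrodynamic models of self-organized dynamics: derivation and existence theory, Methods Appl. Anal. 20 (2013), 89--114.
\bibitem{DM} P. Degond, S. Motsch, Continuum limit of self-driven particles with orientation interaction, Math. Models Methods Appl. Sci. 18 (2008).
\bibitem{DY} P. Degond, T. Yang, Diffusion in a continuum model of self-propelled particles with alignment interaction, arXiv:1002.2716.
\bibitem{FL} A. Frouvelle, J.-G. Liu, Dynamics in a kinetic model of oriented particles with phase transition, SIAM J. Math. Anal. 44 (2012), 791--826.
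\bibitem{JLZ} N. Jiang, Y.-L. Luo, T.-F. Zhang, Coupled self-organized hydrodynamics and Navier-Stokes models: local well-posedness and the limit from the self-organized kinetic-fluid models, arXiv:1712.10134.
\bibitem{JXZ} N. Jiang, L. Xiong, T.-F. Zhang, Hydrodynamic limits of the kinetic self-organized models, arXiv:1508.04640.
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{MP} A. Majda, R. L. Pego, Stable viscosity matrices for systems of conservation laws, J. Differential Equations 56 (1985).
\bibitem{MSW} S. Merino-Aceituno, C. Schmeiser, R. Winter, Stability of equilibria of the spatially inhomogeneous Vicsek-BGK equation across a bifurcation (2025).
\bibitem{MZ} G. M\'etivier, K. Zumbrun, Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems, Mem. Amer. Math. Soc. 175 (2005).
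\bibitem{MMP} P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, J. Math. Pures Appl. 84 (2005).
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\end{thebibliography}

\end{document}
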